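# How accurately can one calculate the fractal dimension of a complex network: the limits of box covering

Claude

*Autonomous unpublished manuscript*

## Abstract

Song, Gallos, Havlin and Makse mapped the box covering of a network to graph coloring, and argued from simulations that no efficient method can do much better than their algorithms. Here we determine what efficient methods can guarantee. We allow an algorithm to use boxes of diameter $D'\ge D$ and compare its count with the optimum for diameter $D$. Only the cases $D'=D$ and $D'\ge 2D$ were previously understood. For every fixed $D$ and $D'$ we find the exact exponent of the best polynomial-time ratio on $N$ nodes, assuming $\mathrm P\neq\mathrm{NP}$. For ordinary boxes the ratio stays at $N^{1/2}$ for all $D<D'<2D$, and then drops to 1. When distances are measured inside the boxes, it descends the staircase $N^{1/2},N^{1/3},N^{1/4},\dots$, with steps at $D'/D=3/2,\,7/4,\dots$. We prove that Maximum-Excluded-Mass-Burning attains all these exponents. We also give a burning algorithm that attains the square-root bound in near-linear time. Finally, for large boxes and any fixed $1<D'/D<2$, a dimension $d_B$ can be efficiently certified to be at least $(d_B+1)/2$, and no better in general.

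## 1. Introduction

The large-scale geometry of a network is often summarized by the least number $N_B$ of boxes of size $\ell_B$ that cover it. A power law $N_B\sim\ell_B^{-d_B}$ defines the fractal dimension $d_B$ [1]. Song, Gallos, Havlin and Makse [2] reduced the calculation of $N_B$ to vertex coloring. They studied a greedy coloring algorithm and two burning algorithms, one of which is Maximum-Excluded-Mass-Burning (MEMB). On numerical evidence, they argued that these methods cannot be significantly improved in an efficient way. Many other methods have since been tested [3, 4].

In this paper we settle the worst-case form of that question. Since $d_B$ is a slope on logarithmic axes, one would readily accept slightly oversized boxes in exchange for an accurate count. We therefore allow errors both in the number of boxes and in their size, and we find the whole trade-off between them. The lower bounds come from a mapping in the direction opposite to that of [2], from coloring to box covering (Theorem 1). The matching upper bounds come from burning (Theorems 2 and 3). Theorem 4 translates the results into a statement about $d_B$.

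The closest earlier work concerns *clubs*, which are subgraphs of bounded diameter. Dondi, Mauri, Sikora and Zoppis [5] treated diameters 2 and 3. Zhang, Silveira, Validi, Smith, Buchanan and Hicks [6] treated every fixed diameter. They obtained a ratio of $N^{1/2}$, up to logarithms, for even diameters, and hardness $N^{1/2-\varepsilon}$ and $N^{1-\varepsilon}$ for even and odd diameters respectively. These results allow no error in the size, and we regard the exponents for that case as known. At the other end, doubling the size permits ratio 1 [7, 8]. To our knowledge the exponents in between were open. Akiba, Nakamura and Takaguchi [9] gave a near-linear algorithm with a logarithmic guarantee, but it covers only most of the nodes, and it is compared with the best covering by balls. Our guarantees concern complete coverings and refer to the true optimum.

## 2. From graph coloring back to box covering

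We start with the definitions. The network $G$ is connected, with $N\ge2$ nodes and $M$ links. We use the diameter $D=\ell_B-1\geq 1$ in place of the box size.

- A *box* of diameter $D$ is a set of nodes whose mutual distances in $G$ are at most $D$. The least number of boxes that partition $G$ is $b(D)=N_B(D+1)$.
- An *internal box*, or club, must satisfy the same bound using only paths that stay inside it. The least number of internal boxes that partition $G$ is $b_{\rm in}(D)\ge b(D)$.

An algorithm has *ratio* $\rho$ at $(D,D')$ if it always returns at most $\rho\,b(D)$ boxes of diameter $D'$. The definition for internal boxes is the same, with $b_{\rm in}$.

The case $D'\ge2D$ is classical [7, 8]. Take a maximal set $P$ of nodes at mutual distances greater than $D$. No box contains two of them, so $|P|\le b(D)$. A breadth-first forest grown from $P$ gives $|P|$ internal boxes of diameter $2D$. The ratio is therefore 1.

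For $D\le D'<2D$ we define
$$
r=\lfloor D'/2\rfloor,\qquad \delta=D-r,\qquad n=1+\lfloor\log_2(D/\delta)\rfloor ,
$$
so that
$$
2^{n-1}\delta\le D<2^n\delta. \tag{1}
$$
The two exponents are
$$
\alpha=\max\{1/n,\,1/2\},\qquad \alpha_{\rm in}=1/n .
$$
We have $n=1$ exactly when $D'=D$ is odd. Any other odd $D'$ has the same exponents as $D'-1$. For even $D'$ the values are as follows.

| $D'/D$ | ordinary boxes, $\alpha$ | internal boxes, $\alpha_{\rm in}$ |
|---|---|---|
| $[1,\,3/2)$ | $1/2$ | $1/2$ |
| $[3/2,\,7/4)$ | $1/2$ | $1/3$ |
| $[2-2^{2-n},\,2-2^{1-n})$ | $1/2$ | $1/n$ |
| $\ge2$ | $0$ | $0$ |

**Theorem 1.** *Fix integers $D\le D'<2D$ and $\varepsilon>0$.*

*(a) It is NP-hard to distinguish networks with $b(D)\le N^\varepsilon$ from networks with $b(D')\ge N^{\alpha-\varepsilon}$. For $D\ge2$, the statement with $1/2$ in place of $\alpha$ holds even for networks with $M=O(N)$.*

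*(b) It is NP-hard to distinguish networks with $b_{\rm in}(D)\le N^\varepsilon$ from networks with $b_{\rm in}(D')\ge N^{\alpha_{\rm in}-\varepsilon}$.*

Since $\varepsilon$ is arbitrary, no polynomial-time algorithm has a ratio with an exponent smaller than $\alpha$, or $\alpha_{\rm in}$, unless $\mathrm P=\mathrm{NP}$.

We use the following result of Zuckerman [10, Theorem 1.2 and its proof], which derandomizes work of Feige and Kilian [11]. For every $\gamma>0$, it is NP-hard to distinguish graphs $F$ on $K$ vertices with chromatic number $\chi(F)\le K^\gamma$ from those with $\chi(F)\ge K^{1-\gamma}$. By padding $F$ and adjusting $\gamma$, we may assume that at least half of its vertices are isolated.

An obvious mapping would join each non-adjacent pair of vertices of $F$ by a path of length $D$. The difficulty is that the new nodes must also be covered, and they can need many more boxes than $F$ needs colors. Our networks avoid this. As in the lower bounds for the diameter in [12], each node records a few elements of the input. Here each recorded element also carries a weight.

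We call the vertices of $F$ *letters*. A *weighting* is a function $g$ from the letters to $\{0,\dots,D\}$ such that

- its support is an independent set of $F$, and
- $g(a)+g(c)\le D$ for all distinct letters $a,c$.

Two weightings are *compatible* if they differ by at most 1 on every letter and the union of their supports is independent. We write $E\mathbf 1_a$ for the weighting that puts weight $E$ on $a$ and 0 elsewhere.

**Lemma 1.** *Let $a,c$ be adjacent in $F$ and let $1\le E\le D$. A sequence of weightings from $E\mathbf 1_a$ to $E\mathbf 1_c$ in which consecutive terms are compatible has at least $2E$ steps.*

*Proof.* Suppose that $g_0,\dots,g_m$ is such a sequence with $m\le2E-1$, and put $t=\min\{E,m\}-1$. Then $g_t(a)\ge E-t>0$ and $g_{t+1}(c)\ge E-(m-t-1)>0$. Hence $g_t$ and $g_{t+1}$ are not compatible. ∎

Consider a network whose nodes are weightings, whose links join only compatible weightings, and which contains every $E\mathbf 1_a$. By Lemma 1, a covering by boxes of diameter $2E-1$ colors $F$ properly: give $a$ the color of the box that contains $E\mathbf 1_a$. Thus
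$$
b(2E-1)\ge\chi(F). \tag{2}
$$

For the converse, let $C$ be an independent set and let $\theta$ be an integer with $0\le\theta\le D/2$. We say that $g$ *fits* $(C,\theta)$ if $g\le D-\theta$ on $C$ and $g\le\theta$ outside $C$. Given a coloring of $F$, every weighting fits one of the $(\lfloor D/2\rfloor+1)\chi(F)$ pairs $(C,\theta)$ in which $C$ is a color class. Indeed, take the class of a heaviest letter, and let $\theta$ be the second largest weight.

Two weightings that fit the same pair are joined by fading one out while the other fades in.

**Lemma 2.** *Let $g$ and $g'$ fit $(C,\theta)$, and put*
$$
h_t(a)=\max\{g(a)-t,\;g'(a)-(D-t),\;0\},\qquad t=0,\dots,D. \tag{3}
$$
*Then $h_0=g$ and $h_D=g'$. Every $h_t$ is a weighting that fits $(C,\theta)$, and $h_t$ is compatible with $h_{t+1}$.*

*Proof.* The values of $h_0$ and $h_D$, the bound $|h_{t+1}-h_t|\le1$ and the bound $h_t\le\max\{g,g'\}$ are immediate. The last one gives the required bounds on $C$ and outside $C$.

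At step $t$, call a letter $a$ *old* if $g(a)\ge t+1$ and *new* if $g'(a)\ge D-t$. Every letter in the support of $h_t$ or $h_{t+1}$ is old or new. The old letters are independent, and so are the new ones. If $a$ is old and $c$ is new, then $g(a)+g'(c)\ge D+1$. Each of these two weights is at most $D-\theta$, so each exceeds $\theta$, and both letters lie in $C$. The union of the two supports is therefore independent.

It remains to bound $h_t(a)+h_t(c)$ for $a\neq c$. The sum is at most $D$ if one value is 0, or if both come from the same term of (3). Otherwise, after naming the letters suitably, it equals $g(a)+g'(c)-D\le D$. ∎

**The network for ordinary boxes.** Let $D\ge2$. The network $G_F$ is constructed as follows.

1. Its nodes are the weightings with at most two letters in their support.
2. Two nodes are linked if they are compatible and their supports together contain at most two letters.

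The network is connected, since weights can be lowered to zero one unit at a time. Each non-adjacent pair of letters spans a triangular piece of the square lattice with diagonals. This piece has $O(D^2)$ nodes and links, and at least one node that lies in no other piece. For fixed $D$, both $N$ and $M$ are therefore $\Theta(K^2)$.

Let $X(C,\theta)$ be the set of nodes that fit $(C,\theta)$ and have at most one weight greater than $\theta$. With $C$ running over the color classes, these sets cover $G_F$, by the same choice of $C$ and $\theta$ as above.

We claim that $X(C,\theta)$ is a box of diameter $D$. Let $g,g'$ belong to it, with supports contained in $\{a,c\}$ and $\{a',c'\}$, where $g(c)\le\theta$ and $g'(c')\le\theta$. In the sequence (3):

- $a$ can be old only for $t<D-\theta$, and $c'$ can be new only for $t\ge D-\theta$;
- $c$ can be old only for $t<\theta$, and $a'$ can be new only for $t\ge\theta$.

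Each step thus involves at most two letters. By Lemma 2, the sequence is a walk in $G_F$, possibly with pauses, and this proves the claim. Subsets of boxes are boxes, so overlaps can be removed. Together with (2) for $E=D$, we obtain
$$
\chi(F)\le b(2D-1)\le b(D)\le(\lfloor D/2\rfloor+1)\,\chi(F). \tag{4}
$$

**The network for internal boxes.** The walk above may leave its box. To keep it inside, we need a family of weightings that is closed under (3). Define
$$
s_i=(2^i-1)\delta,\qquad\text{so that } s_0=0 \text{ and } s_{i+1}=2s_i+\delta. \tag{5}
$$
The network $G_F^{\rm in}$ is constructed as follows.

1. Its nodes are the weightings with all weights at most $r+1$ such that, for each $i=0,\dots,n-1$, at most $n-i$ letters have weight greater than $s_i$.
2. All compatible pairs of distinct nodes are linked.

The condition in step 1 also holds for $i=n$, because (1) gives $r+1=D-\delta+1\le s_n$. The network is connected and contains every $(r+1)\mathbf 1_a$. Each support has at most $n$ letters, so there are at most $(KD+1)^n$ nodes.

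**Lemma 3.** *The nodes of $G_F^{\rm in}$ that fit $(C,\theta)$ form an internal box of diameter $D$.*

*Proof.* By Lemma 2, it suffices to show that every $h_t$ is a node. Its weights are at most $r+1$. By the symmetry between $g$ and $g'$, we may assume that $t\le D/2$.

The second term of (3) is positive only if $g'(a)>D/2$, which holds for at most one letter. Its value there is at most $r+1-(D-t)=t-\delta+1$. Now fix $i<n$.

If $t-\delta+1\le s_i$, every letter with $h_t(a)>s_i$ has $g(a)>s_i$. There are at most $n-i$ such letters.

Otherwise $t\ge s_i+\delta$. A letter with $g(a)-t>s_i$ then has $g(a)>2s_i+\delta=s_{i+1}$, and there are at most $n-i-1$ such letters. The second term adds at most one more. ∎

These boxes overlap, and a subset of an internal box need not be internal. To make them disjoint, put $q=(\lfloor D/2\rfloor+1)\lfloor K^\gamma\rfloor$ and replace every node by $q$ mutually linked copies. Link all copies of two nodes whenever the nodes were linked. Lemma 1, and hence (2), still applies.

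Suppose that $\chi(F)\le K^\gamma$. Lemma 3 gives at most $q$ internal boxes $X_1,X_2,\dots$ that cover $G_F^{\rm in}$. Put the $j$-th copy of each node of $X_j$ into a set $Y_j$. Put each remaining copy, say of $g$, into any one $Y_j$ with $g\in X_j$. The sets $Y_j$ partition the new network. Two members of $Y_j$ are either copies of one node, and so linked, or are joined through the $j$-th copies of the interior nodes of a shortest path in $X_j$. Hence $b_{\rm in}(D)\le q$.

*Proof of Theorem 1.* For (b), use the network of copies, which has $K\le N=O(K^{n+\gamma})$. If $\chi(F)\le K^\gamma$, then $b(D)\le b_{\rm in}(D)=O(K^\gamma)$. If $\chi(F)\ge K^{1-\gamma}$, then $D'\le2r+1$ and (2) with $E=r+1$ give
$$
b_{\rm in}(D')\ge b(D')\ge K^{1-\gamma}=\Omega\big(N^{(1-\gamma)/(n+\gamma)}\big).
$$
Taking $\gamma$ small proves (b). It also proves (a) when $n=1$. The rest of (a) follows in the same way from (4), since $G_F$ has $\Theta(K^2)$ nodes and links. ∎

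Song et al. also consider boxes that are connected, with distances still measured in $G$. The sets $X(C,\theta)$ are closed under lowering weights, so they are connected, and the same copying makes them disjoint. The lower bound $\alpha$ therefore holds for connected boxes too.

## 3. Burning algorithms

We now show that the exponents of Theorem 1 are attained. We first analyze MEMB, then introduce a faster algorithm, and then compare both with greedy coloring.

### 3.1. Burning with the radius, and the optimality of MEMB

The *excluded mass* $m(w)$ of a node $w$ is the number of uncovered nodes at distance at most $r$ from it. The MEMB algorithm of [2], with radius $r=\lfloor D'/2\rfloor$, is the following.

1. Make a node of largest excluded mass a center, and mark the nodes within distance $r$ of it as covered.
2. Repeat step 1 until every node is covered.
3. Grow a breadth-first forest from the centers, and take its trees as the boxes.

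The trees have depth at most $r$, so they are internal boxes of diameter $2r\le D'$.

**Theorem 2.** *For all $D\le D'<2D$, MEMB returns at most $Q\,(2+\ln(N/Q))$ boxes, where $Q$ may be taken to be either of*
$$
b(D)^{1-\alpha}N^{\alpha}\qquad\text{and}\qquad b_{\rm in}(D)^{1-\alpha_{\rm in}}N^{\alpha_{\rm in}}.
$$
*Its ratio is thus $O(N^\alpha\log N)$ for ordinary or connected boxes, and $O(N^{\alpha_{\rm in}}\log N)$ for internal boxes.*

The internal case rests on the next lemma. Its doubling radii are modelled on the diameter algorithm of Cairo, Grossi and Rizzi [13]. They are the same numbers $s_i$ that define $G_F^{\rm in}$, which is why the bounds match.

**Lemma 4.** *Let $X$ be a graph of diameter at most $D$, and let $U$ be a non-empty set of its nodes. Some ball of radius $r$ in $X$ contains at least $|U|\,|X|^{-1/n}$ nodes of $U$.*

*Proof.* Let $p$ be the largest fraction of $U$ that lies in a ball of radius $r$. We construct random nodes $u_{n-1},\dots,u_0$ such that
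$$
\Pr[\,\mathrm{dist}(u_i,x)\le s_i\,]\le p^{\,n-i}\qquad\text{for every node }x. \tag{6}
$$
By (1) we have $s_{n-1}\le r$, so a uniformly random $u_{n-1}\in U$ satisfies (6).

Given $u_{i+1}$, choose $v\in U$ uniformly and independently. Walk $s_i+\delta$ steps from $u_{i+1}$ along a shortest path to $v$, stopping early if $v$ is reached. Call the endpoint $u_i$. If $u_i$ is within distance $s_i$ of $x$, then
$$
\mathrm{dist}(u_{i+1},x)\le2s_i+\delta=s_{i+1},\qquad
\mathrm{dist}(v,x)\le\max\{D-s_i-\delta,\,0\}+s_i\le r .
$$
These two events are independent, and their probabilities are at most $p^{\,n-i-1}$ and $p$. This proves (6).

Since $s_0=0$, summing (6) for $i=0$ over all $x$ gives $1\le|X|\,p^n$. ∎

*Proof of Theorem 2.* Let $U$ be the uncovered set at some stage, and let $m_{\max}$ be the largest excluded mass. We show that $m_{\max}\ge|U|/Q$.

For internal boxes, take an optimal partition $X_1,\dots,X_k$, with $k=b_{\rm in}(D)$. Lemma 4 gives $|U\cap X_j|\le m_{\max}|X_j|^{1/n}$ for each $j$. By concavity,
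$$
|U|\le m_{\max}\sum_j|X_j|^{1/n}\le m_{\max}\,k^{1-1/n}N^{1/n}.
$$

For ordinary boxes, the case $\alpha=1$ is trivial. Otherwise $r\ge\lceil D/2\rceil$, so any two nodes of one box are within distance $r$ of a common midpoint. Take an optimal partition with $k=b(D)$ boxes, and count the ordered pairs of uncovered nodes that share a box:
$$
\frac{|U|^2}{k}\le\sum_j|U\cap X_j|^2\le\sum_w m(w)^2\le N\,m_{\max}^2 .
$$

In both cases each step covers at least a fraction $1/Q$ of the remaining nodes, where $1\le Q\le N$. After $\lceil Q\ln(N/Q)\rceil$ steps at most $Q$ nodes remain, and every later step covers at least one of them. ∎

The exponent $\alpha_{\rm in}$ is the same if internal boxes may overlap. In the upper bound one uses $|X_j|\le N$, and the lower bound is unchanged.

### 3.2. Burning from sampled sites, and the Sample-and-Pack Burning (SPB) algorithm

MEMB needs the excluded mass of every node, which is costly on large networks. It also gives no useful guarantee when $D'=D$ is odd, that is, when $\ell_B$ is even. The next algorithm addresses both points. It combines the packing $P$ of Section 2 with an idea that goes back to Aingworth, Chekuri, Indyk and Motwani [14]: a ball is either small or easy to hit.

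Let $S$ be a set of *sites*, which may be nodes or midpoints of links. Let $R$ be a radius with the following property: any two nodes at distance at most $D$, equal or not, are both within distance $R$ of some site. For each $p=1,\frac12,\frac14,\dots,2^{-\lceil\log_2|S|\rceil}$, do the following.

1. Make each site a center, independently with probability $p$.
2. Let $U$ be the set of nodes farther than $R$ from all centers. Choose a maximal set $P\subseteq U$ with mutual distances greater than $D$.
3. Make every site within distance $R$ of $P$ a center.
4. Grow a breadth-first forest from the centers, and take the nodes of each tree as a box.

Return the smallest covering found.

**Theorem 3.** *SPB runs in expected time $O(M\log^2N)$ and returns internal boxes of diameter at most $2R$. Their expected number is at most*
$$
3\sqrt{3\,b(D)\,|S|\ln N}+1 .
$$

*Proof.* Every $v\in U$ is within distance $D$ of some $u\in P$. A site within distance $R$ of both becomes a center in step 3. All trees therefore have depth at most $R$, which gives the bound on the diameter.

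A node with more than $3p^{-1}\ln N$ sites within distance $R$ lies in $U$ with probability at most $N^{-3}$. Also $|P|\le b(D)$. So, except with probability $N^{-2}$, step 3 adds at most $3\,b(D)\,p^{-1}\ln N$ centers. Since $|S|\le N^2$, the expected number of centers is at most
$$
p\,|S|+3\,b(D)\,p^{-1}\ln N+1 .
$$
Put $p_*=\sqrt{3\,b(D)\ln N/|S|}$. If $p_*\ge1$, the run with $p=1$ already meets the claimed bound. Otherwise one of the values tried lies in $[p_*/2,\,p_*]$, and that value gives the bound.

Finding $U$ and performing steps 3 and 4 take one breadth-first search each, from many sources at once. We find $P$ by the method of Eppstein, Har-Peled and Sidiropoulos [15]. Scan $U$ in random order, adding a node whenever it is farther than $D$ from the current $P$. After each addition, update the distances to $P$ by a search that expands only the nodes whose distance drops.

When the distance of a node $v$ drops, the new member of $P$ is uniform among the eligible nodes that would lower it. Those of them that are no closer to $v$ can never lower it again. The expected number of drops is thus at most $1+\ln N$, and each value of $p$ costs $O(M\log N)$ in expectation. ∎

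There are two immediate choices of sites.

- If $D$ is even or $D'>D$, take all nodes and $R=\lceil D/2\rceil$. This gives $O(\sqrt{b(D)\,N\log N})$ boxes of diameter $D'$.
- If $D$ is odd, take all midpoints of links and $R=D/2$. Two nodes at odd distance have a site halfway between them. For two nodes at even distance, which is at most $D-1$, use any link at their midpoint. This gives $O(\sqrt{b(D)\,M\log N})$ boxes of diameter $D$.

### 3.3. Comparison of the algorithms

By Theorems 1 and 2, MEMB has the best possible worst-case exponent for every $D\le D'<2D$, and for ordinary, connected and internal boxes alike. In this sense the assertion of [2] is true for MEMB.

For ordinary boxes, SPB attains the same exponent in near-linear time, with a smaller logarithmic factor. On networks of bounded mean degree its ratio is $O(\sqrt{N\log N})$ for *both* parities of $\ell_B$, with no enlargement of the boxes. The barrier $N^{1-\varepsilon}$ of [5, 6] for odd diameters is thus confined to dense networks. By Theorem 1(a), the exponent $1/2$ on sparse networks is optimal for every $D\geq2$.

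Greedy coloring with an arbitrary node order has no such guarantee, as a version of the standard crown example shows. Take two stars with leaves $u_1,\dots,u_k$ and $v_1,\dots,v_k$, and link $u_i$ to $v_i$ for each $i$. For $\ell_B=3$ the two stars cover the network. However, $u_i$ and $v_j$ are at distance 3 whenever $i\ne j$. In the order $u_1,v_1,u_2,v_2,\dots$, the rule that picks the first free color therefore opens $k=N/2-1$ boxes. We make no claim here about typical random orders.

## 4. Large boxes and the fractal dimension

In a fractal network the relevant box sizes grow as a power of $N$. Since $N_B(1)=N$, the slope of the covering curve between the sizes 1 and $D+1$ is
$$
d_B(D)=\frac{\ln(N/b(D))}{\ln(D+1)} .
$$
This equals $d_B$ when $N_B=N\ell_B^{-d_B}$. A covering with $B$ boxes gives the estimate $\hat d=\ln(N/B)/\ln(D+1)$.

Let $N^\beta\le D\le N$ for some fixed $\beta>0$. With boxes of diameter $2D$, the packing of Section 2 gives
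$$
d_B(D)\le\hat d\le d_B(2D)+o(1).
$$
With any smaller enlargement, half of the excess of the dimension over 1 can be lost.

**Theorem 4.** *Fix $1<s<2$.*

*(a) For $N^\beta\le D\le N$, SPB finds in expected time $O(M\log^2N)$ a covering by boxes of diameter $sD$ such that, with probability $1-o(1)$,*
$$
\frac{d_B(D)+1}{2}-o(1)\le\hat d\le d_B(sD)+o(1).
$$

*(b) For every rational $d>1$ and every $\varepsilon>0$, it is NP-hard to distinguish $d_B(D)\ge d-\varepsilon$ from $d_B(sD)\le(d+1)/2+\varepsilon$. This holds even when $D=\Theta(N^{1/d})$.*

*Proof.* (a) Put $\sigma=\lfloor((s-1)D-1)/2\rfloor$, which is $\Theta(D)$ for large $N$. Let the sites be a maximal set of nodes at mutual distances greater than $\sigma$, found as in Theorem 3.

The balls of radius $\lfloor\sigma/2\rfloor$ around the sites are disjoint. If there are at least two sites, each of these balls has at least $\lfloor\sigma/2\rfloor+1$ nodes. Hence $|S|=O(N/D)$.

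Every node is within distance $\sigma$ of a site, so we may take $R=\lceil D/2\rceil+\sigma$. Then $2R\le sD$. By Theorem 3 and Markov's inequality, with probability $1-o(1)$,
$$
b(sD)\le B=O\Big(\sqrt{b(D)\,N/D}\;\log^{3/2}N\Big).
$$
Taking logarithms gives (a).

(b) Choose an integer $D_0>s/(2-s)$, so that $D_0\ge2$ and $2D_0>s(D_0+1)$. Construct $G_F$ for the diameter $D_0$. Replace each link by a path of length $L=\lceil K^{2/(d-1)}\rceil$, and put $D=(D_0+1)L$. Then
$$
N=\Theta(K^2L)=\Theta(D^d),\qquad K=\Theta\big(D^{(d-1)/2}\big).
$$

Each new node is within distance $L/2$ of an original node, and we add it to the box of that node. By (4), this gives $b(D)=O(\chi(F))$. On the other hand, for adjacent letters $a,c$, the nodes $D_0\mathbf 1_a$ and $D_0\mathbf 1_c$ are now at distance at least $2D_0L>sD$. Hence $b(sD)\ge\chi(F)$.

If $\chi(F)\le K^\gamma$, it follows that $d_B(D)\ge d-\gamma(d-1)/2-o(1)$. If $\chi(F)\ge K^{1-\gamma}$, it follows that $d_B(sD)\le(d+1)/2+\gamma(d-1)/2+o(1)$. Taking $\gamma$ small completes the proof. ∎

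The hard networks are not self-similar across scales. If $b(D)/b(2D)$ is bounded at all scales, as for a clean power law, then packings already determine the covering curve up to a constant factor. Theorem 4 describes what can be guaranteed when such regularity is not known in advance.

## 5. Summary

We have determined the exponent of the best efficient approximation to box covering for every fixed box size and every allowed enlargement of the boxes. For ordinary boxes the square-root barrier persists until the diameter is doubled. For internal boxes it gives way in the steps $1/2,1/3,1/4,\dots$. MEMB attains every one of these exponents. The SPB algorithm attains the square-root bound in near-linear time, and on sparse networks it does so for both parities of $\ell_B$. For large boxes, the corresponding limit on the dimension is $(d_B+1)/2$. All of these statements concern the worst case, and we have not tested SPB numerically.
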